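\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfi}{\mathbf{i}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[Perfect matchings via absorbers of bounded size]{Perfect Matchings in Dense $k$-uniform Hypergraphs via Absorbers of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that one can decide in time $O(n^{3k^2-5k})$ whether an $n$-vertex $k$-uniform hypergraph with minimum codegree at least $n/k$ has a perfect matching.
We give a short, self-contained proof of this theorem.
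Our algorithm runs in time $O(n^{k+1})$, finds a perfect matching when there is one, and allows minimum codegree $n/k-c$ for any fixed $c$.
The proof builds an absorbing set of bounded size greedily, and starts again whenever the construction gets stuck.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H$ on a vertex set $V$ is a family of $k$-subsets of $V$, called edges.
A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if its union is $V$.
We write $n=|V|$ and always suppose that $k$ divides $n$.
Perfect matchings in graphs can be found in polynomial time \cite{Edmonds}, whereas deciding their existence is NP-complete for every $k\ge 3$ \cite{Karp}.
This paper concerns the point at which a degree condition makes the problem easy.

\subsection{Perfect matchings under minimum degree conditions}
The \emph{minimum codegree} $\delta_{k-1}(H)$ is the largest $d$ such that every $(k-1)$-subset of $V$ lies in at least $d$ edges.
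R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09} found the exact codegree that forces a perfect matching for large $n$; it is $n/2-O(1)$.
A second threshold, at $n/k$, comes from the \emph{space barrier}: since every edge has a vertex outside any given independent set, an independent set of more than $(k-1)n/k$ vertices rules out a perfect matching.

Szyma\'nska \cite{Szy13} showed that the decision problem stays NP-complete under the condition $\delta_{k-1}(H)\ge \delta n$ when $\delta<1/k$.
Karpi\'nski, Ruci\'nski and Szyma\'nska \cite{KRS10} asked what happens for $1/k\le\delta<1/2$.
Keevash, Knox and Mycroft \cite{KKM} gave a polynomial-time algorithm for every $\delta>1/k$, and Han \cite{Han17} completed the answer.

\begin{theorem}[Han \cite{Han17}]\label{thm:han}
For fixed $k\ge3$, the existence of a perfect matching in an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge n/k$ can be decided in time $O(n^{3k^2-5k})$.
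\end{theorem}

Han's method was extended to packings and to other degree conditions in \cite{HT,GH}.
The work closest to ours is that of Han and Keevash \cite{HK}, who simplified parts of the method and made it constructive.
Under the condition $\delta_{k-1}(H)\ge n/k-c$, they find a perfect matching, or a certificate that there is none, in time $O(n^{2^{k+1}k^2}+2^{O_k(c)})$.
We prove the following.

\begin{theorem}\label{thm:main}
Fix integers $k\ge3$ and $c\ge0$.
There is a deterministic algorithm with running time $O(n^{k+1})$ which, given an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge n/k-c$, finds a perfect matching in $H$ or correctly reports that there is none.
\end{theorem}

As $k+1\le 3k^2-5k$, the case $c=0$ contains Theorem~\ref{thm:han}.
Our main purpose, however, is a simple proof.
The arguments in \cite{Han17,HK} rest on a partition into closed sets, on robust edge-lattices and their coset groups, on an absorbing family that is chosen randomly or by derandomisation, and on a separate treatment of a parity obstruction near the space barrier.
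We need none of these.
Apart from integer linear algebra in bounded dimension, the only outside result we use is Hall's theorem, with the usual augmenting path algorithm.

\subsection{Lattice-based constructions}
Besides space, the obstacle to a perfect matching is divisibility.
For example, if a set of odd size meets every edge in an even number of vertices, then there is no perfect matching.
Keevash and Mycroft \cite{KM} expressed such obstacles through lattices, that is, subgroups of $\mathbb Z^d$.
Keevash, Knox and Mycroft \cite{KKM} showed that one must also allow for exceptional edges, all of which meet a small set $Y$.
The next definition is a variant of their notion of a solution.

\begin{definition}
Let $Y\subseteq V$ and let $\calP=(V_1,\dots,V_d)$ be a partition of $V\sm Y$.
The \emph{index vector} of a set $S\subseteq V$ is $\bfi(S)=(|S\cap V_1|,\dots,|S\cap V_d|)$.
Given a lattice $L\subseteq\mathbb Z^d$, a \emph{solution} for $(Y,\calP,L)$ is a matching $M_0$ that covers $Y$ and satisfies $\bfi(V\sm V(M_0))\in L$.
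\end{definition}

\section{The main structural results}\label{sec:structure}

From now on $k\ge3$ and $c\ge0$ are fixed, $n=km$ is sufficiently large, and $H$ is a $k$-graph on $V$ with $\delta_{k-1}(H)\ge m-c$.
We store $H$ as an array, so that testing whether a $k$-set is an edge takes constant time.
A quantity is \emph{bounded}, or $O(1)$, if it is at most a constant depending only on $k$ and $c$; a set is bounded if its size is.
A statement about a bounded input holds for every fixed bound on that input, and the constants in the conclusion and the lower bound on $n$ may depend on this bound.

We write $S+v$ for $S\cup\{v\}$ and $H-W$ for $H[V\sm W]$.
A set $S$ is \emph{matchable} if $H[S]$ has a perfect matching; this includes $S=\emptyset$.
A $(k-1)$-set $T$ and a vertex $v$ are \emph{adjacent}, or \emph{neighbours}, if $T+v$ is an edge.
The sets of neighbours of $T$ and of $v$ are denoted by $N(T)$ and $N(v)$.

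Our first lemma says that small solutions can be found quickly.
A \emph{$k$-vector} is a vector of non-negative integers with sum $k$.

\begin{lemma}\label{lem:search}
Let $Y$ be a bounded set, let $\calP$ be a partition of $V\sm Y$ into boundedly many parts, let $L$ be generated by a given set of $k$-vectors, and let $q$ be bounded.
In time $O(n^k)$ we can find a solution for $(Y,\calP,L)$ with at most $q$ edges, or determine that there is none.
\end{lemma}

As in \cite{Han17,HK}, we distinguish a non-extremal and an extremal case.
The difference is that our extremal case lies within a bounded distance of the space barrier.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
Suppose that $H$ has a perfect matching.
In time $O(n^{k+1})$ we can find either a perfect matching, or an independent set of size $(k-1)m-s$ for some bounded $s\ge0$.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
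Suppose that $H$ has a perfect matching, and that we are given an independent set of size $(k-1)m-s$ for some bounded $s\ge0$.
Then we can find a perfect matching in time $O(n^k)$.
\end{theorem}

Let us outline the proof and its sources.
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}, in the lattice-based form introduced by Han \cite{Han17}.
Two changes make it short.

First, the absorbing set is bounded rather than of order $\log n$.
We move the leftover of an almost perfect matching into a bounded reservoir $R$, having built a separate absorber for each subset of $R$ that could be left over.
This device is borrowed from iterative absorption \cite{BKLO}.
Since only boundedly many vertices are set aside, the extremal case reduces to one application of Lemma~\ref{lem:search} and one of Hall's theorem.

Second, we do not prepare a partition and a lattice that are robust.
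We take the obvious ones and try to build the absorbers greedily.
If we get stuck, we add the vertices used so far to the exceptional set $Y$ and start again.
Each failure splits a part or destroys an index vector, so there are only boundedly many failures.
The idea of removing small cuts from a dense graph until none remains appears, for instance, in \cite{BFKM}.

Sections~\ref{sec:nonext} and~\ref{sec:ext} contain the proofs of Theorems~\ref{thm:nonext} and~\ref{thm:ext}.
Lemma~\ref{lem:search} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:alg}.

\section{The non-extremal case}\label{sec:nonext}

\subsection{Tools}
The following lemma uses the augmentations of Han \cite{Han15}; see also \cite[Lemma 4.1]{HK}.
Working with exactly $k+1$ uncovered $(k-1)$-sets gives the bounded error that we need.

\begin{lemma}\label{lem:almost}
Let $W$ be a bounded set.
In time $O(n^{k+1})$ we can find either a matching in $H-W$ that misses fewer than $k^2$ vertices of $V\sm W$, or an independent set of size $(k-1)m-s$ for some bounded $s\ge0$.
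\end{lemma}

\begin{proof}
Let $M$ be a matching in $H-W$, initially empty, and let $U=V\sm(W\cup V(M))$.
Suppose that $|U|\ge k^2$.
It suffices to enlarge $M$ or find the independent set in time $O(n^k)$.

Choose disjoint $(k-1)$-sets $T_0,\dots,T_k\subseteq U$.
If one of them has a neighbour in $U$, we can add an edge to $M$.
So assume that each has at least $m-c-|W|$ neighbours in $V(M)$.
For $e\in M$, consider the bipartite graph of adjacencies between $T_0,\dots,T_k$ and the vertices of $e$.
If it has two disjoint edges, we can replace $e$ by two edges of $H$.
So assume that its edges form a star.
This star has at most $k$ edges unless some vertex $x_e\in e$ is adjacent to all of $T_0,\dots,T_k$, in which case it has $k+1$.
Let $M'$ be the set of those $e\in M$ for which $x_e$ exists. Then
\[
(k+1)(m-c-|W|)\le k|M|+|M'|\le km+|M'|,
\]
so $m-(k+1)(c+|W|)\le|M'|\le m$.

Let $C=\bigcup_{e\in M'}(e\sm\{x_e\})$.
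If $C$ is independent, we are done.
Otherwise take an edge $f\subseteq C$.
It meets at most $k$ edges $e\in M'$.
Replace each of these by $T_i+x_e$, with a different $i$ each time, and add $f$.
This enlarges $M$.
\end{proof}

Given $R\subseteq V$, call a vertex $v$ \emph{good} if $N(v)$ contains $k^4$ pairwise disjoint subsets of $R$.
We say that $R$ is a \emph{reservoir} if all but at most $m/(2k)$ vertices of $H$ are good.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Suppose that $H$ has a perfect matching.
In time $O(n^{k+1})$ we can find a bounded reservoir $R$ and a bounded set $A\subseteq V\sm R$ with the following property.
If $M$ is a matching in $H-A$ that covers $V\sm(A\cup R)$, then $V\sm V(M)$ is matchable.
\end{lemma}

We first deduce Theorem~\ref{thm:nonext}, and then prove Lemma~\ref{lem:abs}.

\subsection{Proof of Theorem \ref{thm:nonext}}
Take $A$ and $R$ from Lemma~\ref{lem:abs} and apply Lemma~\ref{lem:almost} with $W=A\cup R$.
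We may assume that it returns a matching $M$ in $H-W$ such that $U=V\sm(W\cup V(M))$ has fewer than $k^2$ vertices.
Call an edge of $M$ \emph{good} if all its vertices are good.
At most $m/2+O(1)$ vertices of $H$ lie outside the good edges.
Hence every $(k-1)$-set has neighbours in at least $k^2$ different good edges.

For each $u\in U$ in turn, form a $(k-1)$-set $T$ from $u$ and $k-2$ unused vertices of $R$.
Choose a neighbour $w$ of $T$ in a good edge $e$ that has not been chosen before.
Replace $e$ by $T+w$ and by $k-1$ further edges, each consisting of one vertex of $e\sm\{w\}$ and $k-1$ unused vertices of $R$.
Each round uses $k-2+(k-1)^2<k^2$ vertices of $R$, so fewer than $k^4$ are used in total.
By the definition of a good vertex, all these choices are possible.

We now have a matching in $H-A$ that covers $V\sm(A\cup R)$.
Its uncovered set is bounded, and is matchable by Lemma~\ref{lem:abs}, so we finish by exhaustive search. \qed

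\subsection{Proof of the Absorbing Lemma}
By double counting, every vertex $v$ satisfies $|N(v)|\ge\frac{m-c}{k-1}\binom{n-1}{k-2}=\frac{m-c}{n}\binom n{k-1}$.
A bounded set $W$ meets only $O(n^{k-2})$ sets of size $k-1$, so
\begin{equation}\label{eq:link}
\text{at least $\frac1{2k}\binom n{k-1}$ members of $N(v)$ are disjoint from $W$.}
\end{equation}

\begin{claim}\label{clm:res}
Given a bounded set $W$, we can find a bounded reservoir disjoint from $W$ in time $O(n^k)$.
\end{claim}

\begin{proof}
We choose disjoint $(k-1)$-subsets of $V\sm W$ one at a time.
Call a vertex \emph{needy} if it is adjacent to fewer than $k^4$ of the sets chosen so far.
While more than $m/(2k)$ vertices are needy, choose the next set to have as many needy neighbours as possible.
As long as the number of steps is bounded, \eqref{eq:link} and averaging show that it has at least $m/(4k^2)=n/(4k^3)$ of them.
Each vertex is a needy neighbour in at most $k^4$ steps, so the process stops within $4k^7$ steps.
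The union of the chosen sets is a reservoir.
\end{proof}

Let $\Gamma$ be the graph on $V$ in which distinct vertices $u,v$ are joined if
\[
|N(u)\cap N(v)|\ge\frac1{4k^2}\binom n{k-1}.
\]
It can be computed in time $O(n^{k+1})$.
A \emph{connector} for $u$ and $v$ is a set $P\subseteq V\sm\{u,v\}$ such that $P+u$ and $P+v$ are both matchable.
Connectors are the reachable sets of Lo and Markstr\"om \cite{LM}, and the double count below is also used in \cite{Han17}.

\begin{claim}\label{clm:gamma}
Let $W$ be a bounded set.
Every component of $\Gamma-W$ has more than $m/3$ vertices, so there are at most $3k$ components.
For distinct $u,v$ in the same component, we can find a bounded connector disjoint from $W$ in time $O(n^k)$.
\end{claim}

\begin{proof}
For every vertex $x$ we have
\[
\sum_{y\in V}|N(x)\cap N(y)|=\sum_{T\in N(x)}|N(T)|\ge(m-c)|N(x)|.
\]
The terms smaller than $|N(x)|/(2k)$ contribute at most $(m/2)|N(x)|$ to the left side, and no term exceeds $|N(x)|$.
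So at least $m/2-c$ terms are at least $|N(x)|/(2k)$.
By \eqref{eq:link}, the minimum degree of $\Gamma-W$ is therefore at least $m/2-c-1-|W|\ge m/3$.
This gives the first assertion.

Let $u=v_0,v_1,\dots,v_\ell=v$ be a shortest path in $\Gamma-W$.
The vertices $v_0,v_3,v_6,\dots$ have disjoint neighbourhoods in $\Gamma-W$, so $\ell<9k$.
Greedily choose sets $T_i\in N(v_{i-1})\cap N(v_i)$ for $1\le i\le\ell$ that avoid $W$, the path and one another.
Let $P=\{v_1,\dots,v_{\ell-1}\}\cup T_1\cup\dots\cup T_\ell$.
The edges $T_i+v_{i-1}$ partition $P+u$, and the edges $T_i+v_i$ partition $P+v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:abs}]
We make a sequence of attempts.
Each attempt starts from a bounded set $Y$, and the first starts from $Y=\emptyset$.
Let $\calP$ be the partition of $V\sm Y$ into the components of $\Gamma-Y$.
Let $I$ be the set of index vectors of the edges of $H-Y$, and let $L$ be the lattice generated by $I$.

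\medskip\noindent\emph{Step 1. A solution and a reservoir.}
In any perfect matching of $H$, the edges that meet $Y$ form a solution for $(Y,\calP,L)$, because the other edges have index vectors in $I$.
So Lemma~\ref{lem:search} finds a solution $M_0$ with at most $|Y|$ edges.
Use Claim~\ref{clm:res} to find a bounded reservoir $R$ disjoint from $V(M_0)$.

\medskip\noindent\emph{Step 2. The absorbers.}
For each $D\subseteq R$ with $\bfi(D)\in L$ in turn, we try to build a set $A_D$ such that $A_D$ and $A_D\cup D$ are both matchable.
Let $W$ denote the set of vertices used so far.
Initially $W=V(M_0)\cup R\supseteq Y$.
Each new edge or connector is chosen outside $W$ and is then added to $W$.

Write
\[
\bfi(D)+\mathbf a_1+\dots+\mathbf a_p=\mathbf b_1+\dots+\mathbf b_r
\qquad(\mathbf a_j,\mathbf b_j\in I)
\]
with $p+r$ as small as possible.
There are only boundedly many possibilities for the pair $(I,\bfi(D))$, so $p+r$ is bounded and the expression can be found in constant time.
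One edge at a time, choose a matching $M^-$ with index vectors $\mathbf a_1,\dots,\mathbf a_p$ and a matching $M^+$ with index vectors $\mathbf b_1,\dots,\mathbf b_r$.
If a required edge does not exist in $H-W$, abandon the attempt and put $Y'=W$.

The disjoint sets $D\cup V(M^-)$ and $V(M^+)$ have the same index vector and avoid $Y$.
So we can pair each $u\in D\cup V(M^-)$ with its own vertex $v\in V(M^+)$ in the same part of $\calP$.
Consider these pairs in turn.
If $u$ and $v$ lie in different components of $\Gamma-(W\sm\{u,v\})$, abandon the attempt and put $Y'=W\sm\{u,v\}$.
Otherwise Claim~\ref{clm:gamma} gives a bounded connector $P_{uv}$ outside $W$.

Let $A_D$ be the union of $V(M^-)$, $V(M^+)$ and these connectors.
Then $A_D$ is partitioned by $M^-$ and the sets $P_{uv}+v$, while $A_D\cup D$ is partitioned by $M^+$ and the sets $P_{uv}+u$.
Hence both are matchable.

\medskip\noindent\emph{Step 3. A completed attempt proves the lemma.}
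Let $A$ be the union of $V(M_0)$ and all the sets $A_D$.
Suppose that $M$ is a matching in $H-A$ covering $V\sm(A\cup R)$, and let $D^*=R\sm V(M)$.
Then
\[
\bfi(D^*)=\bfi(V\sm V(M_0))-\bfi(V(M))-\sum_D\bfi(A_D).
\]
The first term on the right is in $L$ because $M_0$ is a solution.
The others are in $L$ because $V(M)$ and the sets $A_D$ are matchable and avoid $Y$.
Thus $\bfi(D^*)\in L$, and $A_{D^*}$ was built in Step 2.
Now $V\sm V(M)=A\cup D^*$ is the disjoint union of the matchable sets $V(M_0)$, $A_{D^*}\cup D^*$ and $A_D$ for $D\ne D^*$.

\medskip\noindent\emph{Step 4. Some attempt is completed.}
After an abandoned attempt, we start the next one from $Y'$.
Note that $Y\subseteq Y'$ and that $|Y'|$ is bounded in terms of $|Y|$, $k$ and $c$.
By Claim~\ref{clm:gamma}, no part of $\calP$ is contained in $Y'$, so $\Gamma-Y'$ has at least $|\calP|$ components.
If it has exactly $|\calP|$, then its components are the parts of $\calP$ with $Y'$ removed.
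In that case the attempt must have been abandoned for lack of an edge, and the new set $I$ is a proper subset of the old one.

So the pair $(|\calP|,-|I|)$ increases lexicographically from each attempt to the next.
Since $1\le|\calP|\le3k$ and $1\le|I|\le(3k)^k$, there are at most $(3k)^{k+1}$ attempts.
To be precise about the constants, induction shows that all sets chosen in the first $(3k)^{k+1}+1$ attempts have size bounded in terms of $k$ and $c$, and we take $n$ large compared with this bound.
Once $\Gamma$ is known, each attempt takes time $O(n^k)$.
\end{proof}

\section{The extremal case}\label{sec:ext}

In this section we prove Theorem~\ref{thm:ext}.
Han and Keevash \cite{HK} also use a search for a small matching in their extremal case.
Because $s$ is bounded here, that search takes care of every obstruction, including parity.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $C$ be the given independent set, and put $B=V\sm C$ and $b=s+c$.
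Since $|B|=m+s$, every $(k-1)$-subset of $C$ is adjacent to all but at most $b$ vertices of $B$.
Fix a maximal family $\calT$ of disjoint $(k-1)$-subsets of $C$, so that $|\calT|=m-O(1)$.
Let $Y$ be the set of vertices of $B$ that are adjacent to at most half of the members of $\calT$.
Counting non-adjacent pairs gives $|Y|\le2b$.
Let $\calP=(B\sm Y,C)$ and let $L$ be generated by $(1,k-1)$.

Let $M^*$ be a perfect matching of $H$.
Every edge meets $B$, and $\sum_{e\in M^*}(|e\cap B|-1)=s$.
So at most $2b+s$ edges of $M^*$ meet $Y$ or have two or more vertices in $B$.
These edges form a solution for $(Y,\calP,L)$, since all other edges of $M^*$ have index vector $(1,k-1)$.
Hence Lemma~\ref{lem:search} finds a solution $M_0$ with at most $2b+s$ edges.

Let $B'=B\sm V(M_0)$ and $C'=C\sm V(M_0)$.
Then $B'\cap Y=\emptyset$ and $|C'|=(k-1)|B'|$.
Partition $C'$ into a family $\calT'$ of $|B'|$ sets of size $k-1$ that includes every member of $\calT$ disjoint from $V(M_0)$.
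Consider the bipartite graph of adjacencies between $B'$ and $\calT'$, and let $X\subseteq B'$ be non-empty.
If $|X|\le b$, then any one vertex of $X$ already has at least $|\calT|/2-k|M_0|\ge b\ge|X|$ neighbours in $\calT'$.
If $|X|>b$, then every member of $\calT'$ has a neighbour in $X$.
By Hall's theorem this graph has a perfect matching, and we can find one in time $O(n^3)$.
Together with $M_0$, it gives a perfect matching of $H$.
\end{proof}

\section{Algorithms and the proof of Theorem \ref{thm:main}}\label{sec:alg}

To prove Lemma~\ref{lem:search}, we shrink $H$ to boundedly many edges using the representative families of Monien \cite{Monien}.

\begin{proof}[Proof of Lemma \ref{lem:search}]
For a set $\calE$ of edges and an integer $p\ge0$, define $\Rep_p(\calE)\subseteq\calE$ recursively.
It is empty if $\calE$ is empty.
Otherwise pick any $e\in\calE$, and put $\Rep_0(\calE)=\{e\}$ and
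\[
\Rep_p(\calE)=\{e\}\cup\bigcup_{x\in e}\Rep_{p-1}(\{f\in\calE:x\notin f\})\qquad(p\ge1).
\]
For bounded $p$, this family is bounded and can be computed in time $O(n^k)$.
Moreover, if $|F|\le p$ and some edge of $\calE$ avoids $F$, then so does some edge of $\Rep_p(\calE)$.
Indeed, either $e$ avoids $F$, or we take $x\in e\cap F$ and apply induction to $F\sm\{x\}$.

Divide the edges $e$ of $H$ into boundedly many classes according to the pair $(e\cap Y,\bfi(e))$.
From each class $\calE$, keep only $\Rep_{kq}(\calE)$.
Given a solution with at most $q$ edges, we can replace its edges one at a time, each by a kept edge of the same class that avoids the other current edges.
The result is again a solution.
So it suffices to examine the boundedly many sets of at most $q$ kept edges.
For each of them, testing membership in $L$ means solving a system of linear equations over $\mathbb Z$ whose coefficient matrix has bounded size and bounded entries.
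\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ is below the constant required above, use exhaustive search.
Otherwise run the algorithm of Theorem~\ref{thm:nonext}, followed by that of Theorem~\ref{thm:ext} if an independent set is returned.
In both proofs, the existence of a perfect matching was used only to show that the calls to Lemma~\ref{lem:search} return a solution.
So if one of these calls finds no solution, we report that $H$ has no perfect matching.
If none of them fails, we obtain a perfect matching.
The total time is $O(n^{k+1})$.
\end{proof}

\section{Concluding remarks}

The input has $\Theta(n^k)$ edges, so our running time is within a factor $O(n)$ of the time needed to read it.
Only two steps take longer than $O(n^k)$: the construction of $\Gamma$ and the repeated augmentation in Lemma~\ref{lem:almost}.
It is natural to ask whether both can be done in time $O(n^k)$.

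The implicit constants in our proof are very large, and we have not tracked their dependence on $c$.
In this respect the result of Han and Keevash \cite{HK} is stronger, as it gives polynomial time for all $c=O(\log n)$.

\end{document}
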